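# BGG reciprocity for current algebras from the denominator identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the BGG reciprocity theorem of Chari and Ion, uniform in all twisted and untwisted affine types. Besides the basic structure of affine Lie algebras, it uses only the PBW theorem, finite-dimensional representation theory and the Weyl–Kac denominator identity. The main step computes, by induction on height, the character of the largest quotient of $U(\mathfrak n)$ whose weights lie in a ball with arbitrary centre. The freeness of global Weyl modules, previously an input, becomes a corollary.

## 1. Introduction

### 1.1. The theorem

Let $\mathfrak g$ be the complex Kac–Moody algebra of any indecomposable affine Cartan matrix. As in [Kac, Ch. 6], it has Cartan subalgebra $\mathfrak h$, simple roots $\alpha_0,\dots,\alpha_n$, Chevalley generators $e_i,f_i$, null root $\delta=\sum a_i\alpha_i$ and scaling element $d$. Let $\mathring{\mathfrak g}$ be the simple Lie algebra on the nodes $1,\dots,n$. We write $\mathring{\mathfrak h}$, $\mathring P$, $\mathring P^+$, $\mathring W$ and $w_0$ for its Cartan subalgebra, weight lattice, dominant weights, Weyl group and longest element.

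The current algebra, extended by $d$, is
$$\mathfrak k=\mathring{\mathfrak g}\oplus\mathbb Cd\oplus\mathfrak k_{>0},$$
where $\mathfrak k_{>0}$ is the sum of the positive eigenspaces of $\operatorname{ad}d$ in $\mathfrak g$. In type $A_{2n}^{(2)}$ this is the hyperspecial algebra of [CI].

We consider weight $\mathfrak k$-modules with finite-dimensional $d$-eigenspaces and weights $\lambda+k\delta$, where $\lambda\in\mathring P$ and $k\in a_0^{-1}\mathbb Z$. We call $\lambda$ the *finite weight* and $k$ the *degree*. There is a decomposition
$$\mathfrak k=\mathfrak k^-\oplus(\mathring{\mathfrak h}\oplus\mathbb Cd)\oplus\mathfrak a\oplus\mathfrak k^+,\qquad \mathfrak a=\bigoplus_{j>0}\mathfrak g_{j\delta}.$$
Here $\mathfrak k^+$ (respectively $\mathfrak k^-$) is the sum of the root spaces of $\mathfrak k$ whose finite weight is a positive multiple of a positive (respectively negative) root of $\mathring{\mathfrak g}$.

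For $\lambda\in\mathring P^+$, let $V(\lambda+k\delta)$ be the simple $(\mathring{\mathfrak g}\oplus\mathbb Cd)$-module with highest weight vector $v$ of weight $\lambda+k\delta$. With $\mathfrak k_{>0}$ acting by zero, these are the simple $\mathfrak k$-modules. The composition multiplicity $[M:V(\lambda+k\delta)]$ is the multiplicity of the $\mathring{\mathfrak g}$-module $V(\lambda)$ in the degree $k$ part of $M$. The projective, global Weyl and local Weyl modules are
$$\begin{aligned}
P(\lambda+k\delta)&=U(\mathfrak k)\otimes_{U(\mathring{\mathfrak g}\oplus\mathbb Cd)}V(\lambda+k\delta),\\
W(\lambda+k\delta)&=P(\lambda+k\delta)/U(\mathfrak k)\mathfrak k^+v,\\
W_{\rm loc}(\lambda+k\delta)&=W(\lambda+k\delta)/U(\mathfrak k)\mathfrak a v.
\end{aligned}$$
We check in §5.1 that these agree with the definitions in [CI].

**Theorem A** (Chari–Ion [CI, Theorem 4.7]). *The module $P(\lambda+k\delta)$ has a descending filtration with zero intersection whose successive quotients are direct sums of global Weyl modules. For every such filtration,*
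$$[P(\lambda+k\delta):W(\mu+s\delta)]=[W_{\rm loc}(\mu+k\delta):V(\lambda+s\delta)].$$

The preprint of [CI] dated May 2014 prints the right side with $k$ and $s$ interchanged. This is a misprint, since the left side vanishes for $s<k$ and the printed right side vanishes for $s>k$. The formula above is the one that the argument in [CI] yields, and it is the form stated in [BBCKL].

### 1.2. Previous proofs

Bennett, Chari and Manning [BCM] conjectured the untwisted case and proved it for $\mathfrak{sl}_2$. Bennett, Berenstein, Chari, Khoroshkin and Loktev [BBCKL] reduced it to a character identity, which they proved for $\mathfrak{sl}_{n+1}$. The general proof in [CI] rests on three substantial inputs.

1. The global Weyl module is free over an explicit polynomial algebra [CP, CL, FL, Na, CIK].
2. The characters of local Weyl modules are specialized Macdonald polynomials. In simply laced and twisted types this uses level one Demazure modules [Sa, Ion, CL, FL, FK, CIK]. In the other types it uses crystals and the quantum alcove model [Na, LNSSS].
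3. The norms of Macdonald and Koornwinder polynomials are given by the formula of Cherednik [Ch] and its non-reduced analogue.

Khoroshkin [Kh] gave homological criteria for reciprocity and deduced the simply laced case from the known characters. He suggested that there should be a proof which does not use those characters. Feigin and Makedonskyi [FM] replaced the crystal combinatorics in (2) by an induction. It uses the Orr–Shimozono formula, a rank two analysis and the case of fundamental weights.

Analogues for Iwahori algebras are proved in [FKM, CK] for certain types and in [FKMO] for all untwisted types. These use the theory of Demazure modules or generalized Weyl modules. I know of no earlier proof of Theorem A that avoids inputs of this kind.

### 1.3. What is new

The proof below uses none of (1)–(3). It needs no Demazure modules, crystals, quantum groups, geometry or homological algebra, and it does not distinguish between affine types.

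These are replaced by one elementary statement, Theorem B. It says that truncating $U(\mathfrak n)$ to a ball corresponds to inverting the Weyl denominator on that ball. The difference between the two sides is zero for a very large ball, and it can only increase as the ball shrinks. We shrink the ball until the two weights under consideration both lie on its boundary. A simple reflection then reduces the problem to smaller height.

Several ingredients are borrowed. Truncation by the length of weights goes back to Polo [Po] and van der Kallen [vdK]. Lemma 1 is the usual dimension estimate for an idempotent ideal, as in [CPS]. Lemma 4 uses Demazure's operator [De] and an $\mathfrak{sl}_2$ analysis in the spirit of [Jo]. The filtration in §5.3 comes from [BBCKL], and the pairing in §5.2 from [CI, Kh]. The new idea is to let the centre of the ball move, which makes the induction possible. Everything we need from these sources is proved here.

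## 2. The truncation theorem

Let $Q$ be the root lattice of $\mathfrak g$ and $Q_+=\sum\mathbb Z_{\ge0}\alpha_i$. For $x,y\in\mathfrak h^*_{\mathbb R}$, write $x\preceq y$ if $y-x\in Q_+$. Every interval $[x,y]$ for this order is finite. The standard invariant form is nondegenerate on $\mathfrak h^*_{\mathbb R}$. On $\mathbb RQ$ it is positive semidefinite, with kernel $\mathbb R\delta$.

For a formal series $F=\sum F_xe^x$, the phrase "$F=G$ on $S$" means that $F_x=G_x$ for all $x\in S$. Let $\mathfrak n$ be the subalgebra generated by $e_0,\dots,e_n$, and put
$$U=U(\mathfrak n)=\bigoplus_{\gamma\in Q_+}U_\gamma,\qquad D=\prod_{\beta>0}(1-e^\beta)^{\dim\mathfrak g_\beta}=\sum_{\gamma\in Q_+}D_\gamma e^\gamma .$$
We set $U_\gamma=0$ for $\gamma\notin Q_+$. We use the following textbook facts.

* **(F1)** By the PBW theorem, $D\cdot\operatorname{ch}U=1$.
* **(F2)** $D_{j\delta}=0$ for $j>0$. Indeed, the denominator identity [Kac, §10.4] says that $D=\sum_w(-1)^{\ell(w)}e^{\rho-w\rho}$. We cannot have $w\rho=\rho-j\delta$, because $(\rho-j\delta,\rho-j\delta)=(\rho,\rho)-2j(\rho,\delta)<(\rho,\rho)$.
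* **(F3)** Finite-dimensional modules over a semisimple Lie algebra are completely reducible and satisfy Weyl's character formula. Over the positive nilpotent subalgebra, the simple module with lowest weight $\mu$ is cyclic with defining relations $e_j^{1-\langle\mu,\alpha_j^\vee\rangle}v=0$ [Hu, §21.4].

Let $S\subset\mathfrak h^*_{\mathbb R}$ and $\mu\in\mathfrak h^*_{\mathbb R}$. Take the free $U$-module on one generator of weight $\mu$, and let $M_S(\mu)$ be its largest graded quotient with all weights in $S$. Its $\nu$-weight space has dimension
$$m_S(\mu,\nu)=\dim U_{\nu-\mu}/I_S(\mu,\nu),\qquad I_S(\mu,\nu)=\sum_{x\notin S}U_{\nu-x}U_{x-\mu}.$$
We compare this with
$$c_S(\mu,\nu)=\sum_{\substack{\mu=x_0\prec\dots\prec x_r=\nu\\ r\ge0,\ x_0,\dots,x_r\in S}}\ \prod_{j=1}^r(-D_{x_j-x_{j-1}}),\qquad C_S(\mu)=\sum_\nu c_S(\mu,\nu)e^\nu .$$
For $\mu\in S$, splitting off the last step of each chain shows that
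$$C_S(\mu)\text{ is supported in }S,\qquad D\,C_S(\mu)=e^\mu\text{ on }S.\tag{2.1}$$

These properties determine $C_S(\mu)$. More precisely, let $Z$ be a series with only finitely many exponents below any given point. Then
$$Z\text{ is supported in }S\ \text{ and }\ DZ=0\text{ on }S\quad\Longrightarrow\quad Z=0,\tag{2.2}$$
because a minimal exponent $x$ of $Z$ would have $(DZ)_x=Z_x\ne0$.

Both $m_S(\mu,\nu)$ and $c_S(\mu,\nu)$ depend on $S$ only through $S\cap[\mu,\nu]$. Both vanish unless $\mu\preceq\nu$ and $\mu,\nu\in S$. Both are unchanged by a simultaneous translation of $S,\mu,\nu$, and by the *reversal*
$$(S,\mu,\nu)\longmapsto(-S,-\nu,-\mu).$$
For the last claim, apply the antipode of $U$ in the case of $m$, and reverse the chains in the case of $c$.

**Definition.** A *quadric* is a function $\varphi(x)=(x,x)+u(x)$ on $\mathfrak h^*_{\mathbb R}$, where $u$ is any real affine function. A set $S$ is *round on* a finite set $X$ if $S\cap X=\{x\in X:\varphi(x)\le0\}$ for some quadric $\varphi$.

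**Theorem B.** *If $S$ is round on $[\mu,\nu]$, then $m_S(\mu,\nu)=c_S(\mu,\nu)$.*

## 3. Shrinking and reflecting

Write $\Delta_S(\mu,\nu)=m_S(\mu,\nu)-c_S(\mu,\nu)$.

**Lemma 1.** *Let $x\in S$ with $\mu\prec x\prec\nu$. If $\Delta_S(\mu,x)=\Delta_S(x,\nu)=0$, then $\Delta_S(\mu,\nu)\le\Delta_{S\setminus\{x\}}(\mu,\nu)$.*

*Proof.* Put $S'=S\setminus\{x\}$. Cutting at $x$ each chain that passes through $x$ gives
$$c_S(\mu,\nu)-c_{S'}(\mu,\nu)=c_S(\mu,x)\,c_S(x,\nu).$$
On the other hand, $I_{S'}(\mu,\nu)=I_S(\mu,\nu)+U_{\nu-x}U_{x-\mu}$. Both $I_S(x,\nu)U_{x-\mu}$ and $U_{\nu-x}I_S(\mu,x)$ lie in $I_S(\mu,\nu)$. Hence
$$m_S(\mu,\nu)-m_{S'}(\mu,\nu)\le m_S(\mu,x)\,m_S(x,\nu).$$
The two right sides are equal by hypothesis. ∎

**Lemma 2.** *Let $X$ be a finite set.*

(a) *For a quadric $\varphi$ and an affine function $u$, the set $\{\varphi<0\}\cup\{\varphi=0,\ u\le0\}$ is round on $X$.*

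(b) *If $T\subset S\subset X$ are round on $X$, then one can pass from $S$ to $T$ through round sets by deleting one point at a time.*

*Proof.* For (a), use $\varphi+\varepsilon u$ with $\varepsilon>0$ small.

For (b), choose quadrics $\varphi_0$ and $\varphi_1$ defining $S$ and $T$. After subtracting a small positive constant, we may assume that neither has a zero on $X$. For $0\le t\le1$, the quadric $\varphi_t=(1-t)\varphi_0+t\varphi_1$ is negative on $T$ and positive on $X\setminus S$. At each point of $S\setminus T$ it increases strictly with $t$. So the sets $X\cap\{\varphi_t\le0\}$ shrink from $S$ to $T$.

If several points leave at the same time $t$, choose a linear function $u$ that is injective on $X$. Applying (a) to $\varphi_t$ and $u-b$, with the constant $b$ decreasing, removes them one by one. ∎

The next lemma will be used for $J=\{i\}$ and for $J=\{1,\dots,n\}$. Given $J\subsetneq\{0,\dots,n\}$, let $\mathfrak p=\mathfrak l\oplus\mathfrak u$ be the standard parabolic subalgebra. Thus $\mathfrak l$ is the finite-dimensional reductive algebra generated by $\mathfrak h$ and the $e_j,f_j$ with $j\in J$, and $\mathfrak u$ is the sum of the remaining positive root spaces.

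Call $x$ *$J$-antidominant* if $\langle x,\alpha_j^\vee\rangle\in\mathbb Z_{\le0}$ for all $j\in J$. For such $x$, let $L(x)$ be the finite-dimensional simple $\mathfrak l$-module with lowest weight $x$.

**Lemma 3.** *Let $\mu$ be $J$-antidominant, and suppose that*

(i) *$s_j\mu+\alpha_j\notin S$ for all $j\in J$;*

(ii) *for every $J$-antidominant $x\in S$, all weights of $L(x)$ lie in $S$.*

*Then $M_S(\mu)$ is isomorphic, as a graded $U$-module, to the largest $\mathfrak p$-module quotient of $N=U(\mathfrak p)\otimes_{U(\mathfrak l)}L(\mu)$ with weights in $S$.*

*Proof.* By PBW and (F3), $N$ is the cyclic $U$-module with relations $e_j^{1-\langle\mu,\alpha_j^\vee\rangle}v=0$ for $j\in J$. These relations have weights $s_j\mu+\alpha_j$. So (i) gives $M_S(\mu)=N/N'$, where $N'$ is the $U$-submodule generated by the weight spaces outside $S$. It remains to show that $N'$ is $\mathfrak l$-stable.

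The $\mathfrak l$-module $N=U(\mathfrak u)\otimes L(\mu)$ is a direct sum of modules $L(x)$. Let $N''$ be the sum of those with $x\notin S$. Each of them is generated by its lowest weight vector under $\mathfrak n\cap\mathfrak l$, so $N''\subset N'$. By (ii), $N''$ contains every weight space outside $S$. Hence $N'=UN''=U(\mathfrak u)N''$, which is $\mathfrak l$-stable. ∎

For the last lemma, fix $i$ and write $\alpha=\alpha_i$, $s=s_i$ and $h(x)=\langle x,\alpha_i^\vee\rangle$.

**Lemma 4.** *Let $B=\{\varphi\le0\}$, where $\varphi(x)=(x,x)-\epsilon(x,\alpha)-b$ with $0\le\epsilon<1$ and $b\in\mathbb R$. Suppose that $\varphi(\mu)=\varphi(\nu)=0$, that $\nu\in\mu+Q$, and that $h(\mu)\in\mathbb Z_{\le0}$. Then:*

(a) *$\Delta_B(\mu,\nu)=\Delta_B(\mu,s\nu)$;*

(b) *if $h(\nu)\le0$, then $\Delta_B(\mu,\nu)\le\Delta_{sB}(s\mu,s\nu)$.*

*Proof.* On a string $x+\mathbb Z\alpha$, the function $\varphi$ equals $\tfrac14(\alpha,\alpha)(h-\epsilon)^2$ plus a constant, and $h$ changes in steps of $2$. So for $x,y$ on one string with $h(x)\in\mathbb Z$,
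$$|h(y)|<|h(x)|\ \Rightarrow\ \varphi(y)<\varphi(x),\qquad\quad h(x)\le0\ \Rightarrow\ \varphi(sx)\le\varphi(x).\tag{3.1}$$
In particular, if such an $x$ lies in $B$ and $h(x)\le0$, then $x,x+\alpha,\dots,sx$ all lie in $B$.

*Step 1: (a) and (b) hold with $m$ in place of $\Delta$.* By (3.1), Lemma 3 applies with $J=\{i\}$. So $M=M_B(\mu)$ is a $\mathfrak p$-module and a sum of finite-dimensional $\mathfrak l$-modules. Its character is therefore $s$-invariant. This proves (a) for $m$ and shows that all weights of $M$ lie in $sB$.

Let $v'\in M$ be the image of a highest weight vector of $L(\mu)$. It has weight $s\mu$, so $Uv'$ is a quotient of $M_{sB}(s\mu)$. It also generates $M$ over $\mathfrak p$, so $M=Uv'+f_iM$ by PBW.

If $h(\nu)\le0$, then $s\nu+\alpha\notin B$ by (3.1). Hence $M_{s\nu}=(Uv')_{s\nu}$, and
$$m_B(\mu,\nu)=\dim M_{s\nu}\le m_{sB}(s\mu,s\nu).$$

*Step 2: (a) and (b) hold, with equality, for $c$.* The reflection $s$ acts on the ring $\mathcal A=\mathbb Z[e^{\pm\alpha}][[e^{\alpha_j}:j\ne i]]$ and on $e^\mu\mathcal A$. Write $D=(1-e^\alpha)D'$. Then $D'\in\mathcal A$ is $s$-invariant, because $s$ permutes the positive roots other than $\alpha$ and preserves their multiplicities. Put
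$$F=s\bigl(C_{sB}(s\mu)\bigr),\qquad E=\frac{F-e^\alpha\,sF}{1-e^\alpha}.$$
The series $F$ is supported in $B$, and $F_\nu=c_{sB}(s\mu,s\nu)$. Since $B$ meets each string in a finite set, $F\in e^\mu\mathcal A$. Each $e^x-e^{sx+\alpha}$ with $h(x)\in\mathbb Z$ is divisible by $1-e^\alpha$, so $E\in e^\mu\mathcal A$. The formula for $E$ gives $sE=E$. It therefore suffices to prove
$$E_\nu=F_\nu\qquad\text{and}\qquad E=C_B(\mu).$$

In what follows $y\in\mu+Q$. Expanding $1/(1-e^\alpha)$ gives
$$E_y=F_y+\sum_{r\ge1}\bigl(F_{y-r\alpha}-F_{sy+r\alpha}\bigr).$$
If $h(y)\le0$ and $\varphi(y)\ge0$, then every point in the sum is outside $B$ by (3.1), so $E_y=F_y$. This gives $E_\nu=F_\nu$ in the situation of (b), which is the only place where that equality is needed.

It also shows that $E$ is supported in $B$. Indeed, if $y\notin B$, then whichever of $y,sy$ has $h\le0$ is outside $B$ by (3.1), and $E_y=E_{sy}$.

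By (2.1) and (2.2), it remains to check that $DE=e^\mu$ on $B$. Put $G=D'F$ and $R=(1-e^{-\alpha})G$. Then $R=s\bigl(D\,C_{sB}(s\mu)\bigr)$, so $R=e^\mu$ on $B$. Also $DE=G-e^\alpha sG$. Thus
$$R_y=G_y-G_{y+\alpha},\qquad (DE)_y=G_y-G_{sy+\alpha}.$$
Let $y\in B$.

* If $h(y)\le0$, then $(DE)_y=R_y+R_{y+\alpha}+\dots+R_{sy}$, and all these points lie in $B$. Each of them other than $y$ has $\varphi<0$ or $h>0$, so it differs from $\mu$. The sum is therefore $1$ if $y=\mu$, and $0$ otherwise.
* If $h(y)=1$, then $sy+\alpha=y$, so $(DE)_y=0$.
* If $h(y)\ge2$, then $y'=sy+\alpha$ has $h(y')=2-h(y)\le0$ and $\varphi(y')<0$. So $(DE)_y=-(DE)_{y'}=0$ by the first case. ∎

## 4. Proof of Theorem B

We may assume that $\mu,\nu\in S$ and $\gamma=\nu-\mu\in Q_+$. We use induction on the height of $\gamma$, for all $S,\mu,\nu$ at once. For $\gamma=0$ both sides equal $1$, so let $\gamma\ne0$.

Put $X=[\mu,\nu]$. A set that is round on $X$ is round on every subinterval. By the induction hypothesis and Lemmas 1 and 2(b), the number $\Delta(\mu,\nu)$ can only increase when we pass from a round subset of $X$ to a smaller one containing $\mu$ and $\nu$.

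The set $X$ itself is round, and $\Delta_X(\mu,\nu)=0$ by (F1). Consequently
$$0\le\Delta_S(\mu,\nu)\le\Delta_T(\mu,\nu)$$
whenever $T$ is round on $X$ and $\{\mu,\nu\}\subset T\cap X\subset S$. It suffices to find one such $T$ with $\Delta_T(\mu,\nu)\le0$. Let $\varphi$ be a quadric defining $S$ on $X$.

**Case 1: $(\gamma,\alpha_i)\le0$ for all $i$.** Then $(\gamma,\gamma)\le0$, so $\gamma=k\delta$ for a positive integer $k$. Take
$$T=\{x\in X:(x-\mu,x-\mu)\le0\}=\{\mu,\mu+\delta,\dots,\nu\}.$$
The function $\varphi(\mu+t\delta)$ is affine in $t$ and nonpositive at $t=0$ and $t=k$, so $T\subset S$.

No $\mu+\alpha_i$ lies in $T$, so $M_T(\mu)$ is one-dimensional and $m_T(\mu,\nu)=0$. By (F2), also $c_T(\mu,\nu)=0$.

**Case 2: $(\gamma,\alpha_i)>0$ for some $i$.** Use the notation $\alpha,s,h$ for this $i$. Choose an affine function $u$ that depends on $X$ only through the height of $x-\mu$ and satisfies $u(\mu)=-\varphi(\mu)$ and $u(\nu)=-\varphi(\nu)$. Then $u\ge0$ on $X$. Take
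$$\psi=\varphi+u,\qquad T=\{\psi\le0\}\subset\mathfrak h^*_{\mathbb R}.$$
We have $T\cap X\subset S$ and $\psi(\mu)=\psi(\nu)=0$.

We now make three normalizations of $(T,\mu,\nu)$. None of them changes $\gamma$ or $\Delta_T(\mu,\nu)$.

1. The form is nondegenerate, so after a translation $\psi(x)=(x,x)-\text{const}$. In particular $T=-T$.
2. Since $h(\mu)<h(\nu)$, either $h(\mu)<0$ or $h(-\nu)<0$. After a reversal if necessary, $h(\mu)<0$.
3. Translate by $\epsilon\alpha/2$, where $\epsilon=\lceil h(\mu)\rceil-h(\mu)$. Now $h(\mu)\in\mathbb Z_{\le0}$ and $\psi(x)=(x,x)-\epsilon(x,\alpha)-\text{const}$, with $0\le\epsilon<1$.

Lemma 4 now applies with $B=T$.

If $h(\nu)>0$, then $s\nu-\mu=\gamma-h(\nu)\alpha$ has smaller height than $\gamma$. So $\Delta_T(\mu,\nu)=\Delta_T(\mu,s\nu)=0$.

If $h(\nu)\le0$, then $s\nu-s\mu=\gamma-h(\gamma)\alpha$ has smaller height than $\gamma$, and $sT$ is defined by the quadric $\psi\circ s$. So $\Delta_T(\mu,\nu)\le\Delta_{sT}(s\mu,s\nu)=0$.

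In both cases the last equality is the induction hypothesis, or is trivial if the new difference is not in $Q_+$. ∎

## 5. Proof of Theorem A

By shifting degrees we may assume $k=0$. All weights in this section lie in $\mathbb RQ$. There the length $|x|=(x,x)^{1/2}$ is defined and depends only on the finite weight.

### 5.1. Weyl modules are truncations

If $\lambda\in\mathring P^+$ and $\beta$ is a root of $\mathfrak k^+$, then $|\lambda+\beta|>|\lambda|$. Hence:

$(*)$ *In a module whose weights have length at most $|\lambda|$, every vector of finite weight $\lambda$ is killed by $\mathfrak k^+$.*

As in [CI], write $\mu\le\lambda$ if $\lambda-\mu$ lies in $Q+\mathbb R\delta$ and is a nonnegative real combination of $\alpha_1,\dots,\alpha_n$. For dominant $\mu<\lambda$,
$$|\lambda|^2-|\mu|^2=|\lambda-\mu|^2+2(\lambda-\mu,\mu)>0.$$
For a quotient $M$ of $P(\lambda)$, the following conditions are equivalent:

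1. $\mathfrak k^+v=0$ in $M$;
2. every dominant finite weight of $M$ is $\le\lambda$;
3. every weight of $M$ has length at most $|\lambda|$.

Indeed, (1) gives $M=U(\mathfrak k^-)U(\mathfrak a)v$ and hence (2). The inequality above and $\mathring W$-invariance give (2)⇒(3), and $(*)$ gives (3)⇒(1).

The same argument shows that the finite weights of $W(\lambda)$ of length $|\lambda|$ form the orbit $\mathring W\lambda$. It also shows that the part of finite weight $\lambda$ is $U(\mathfrak a)v$.

Condition (2) is the definition of $W(\lambda)$ in [CI]. Since $\mathfrak k^+$ kills $U(\mathfrak a)v$, the graded algebra $A_\lambda=U(\mathfrak a)/\operatorname{Ann}v$ acts on $W(\lambda)$ on the right by $(uv)\cdot a=uav$. In [CI] the local Weyl module is $W(\lambda)\otimes_{A_\lambda}\mathbb C$, which is our $W_{\rm loc}(\lambda)$.

**Proposition 5.** *For $\lambda\in\mathring P^+$,*
$$D\operatorname{ch}W(\lambda)=e^{w_0\lambda}\ \text{ on }\{|x|\le|\lambda|\},\qquad D\operatorname{ch}W_{\rm loc}(\lambda)=0\ \text{ on }\{|x|<|\lambda|\}.$$

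*Proof.* By the discussion above, $W(\lambda)$ and $W_{\rm loc}(\lambda)$ are the largest quotients of $P(\lambda)$ with weights in
$$S=\{|x|\le|\lambda|\}\qquad\text{and}\qquad S'=\{|x|<|\lambda|\}\cup\{|x|=|\lambda|,\ x(d)\le0\},$$
respectively. Both sets are round on every finite subset of $\mathbb RQ$; for $S'$ this is Lemma 2(a).

Apply Lemma 3 with $J=\{1,\dots,n\}$ and $\mu=w_0\lambda$. Here $\mathfrak p$ is the sum of $\mathfrak k$ and the centre of $\mathfrak g$. The centre acts by zero, and $N=P(\lambda)$. Condition (i) holds because $|s_j\mu+\alpha_j|=|\mu-\alpha_j|>|\mu|$. Condition (ii) holds because the weights of $L(x)$ have the same degree as $x$ and length at most $|x|$.

Thus $W(\lambda)\cong M_S(w_0\lambda)$ and $W_{\rm loc}(\lambda)\cong M_{S'}(w_0\lambda)$. Now apply Theorem B and (2.1). ∎

For example, take type $A_1^{(1)}$ and put $z=e^{\alpha_1}$, $q=e^\delta$. Then $D=1-z-qz^{-1}+\cdots$, where the omitted terms involve $z^r$ with $|r|\ge2$. Proposition 5 forces $\operatorname{ch}W_{\rm loc}(\alpha_1)=z+z^{-1}+1+q$.

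### 5.2. Orthogonality

There is an automorphism $\omega$ of $\mathfrak k$ that fixes $d$ and equals $-1$ on $\mathring{\mathfrak h}$. To construct it, note that $\delta-a_0\alpha_0$ is the unique dominant root of $\mathring{\mathfrak g}$ of its length, so $-w_0$ fixes it. The diagram symmetry $-w_0$ therefore extends to the affine diagram, fixing the node $0$. Compose the resulting automorphism of $\mathfrak k$ with an inner automorphism lifting $w_0$. The automorphism $\omega$ preserves $\mathfrak a$ and $\mathfrak k_{>0}$.

Put $q=e^\delta$ and work in $\mathbb Z[\mathring P][[q^{1/a_0}]]$. Let the bar involution fix $q^{1/a_0}$ and send $e^\lambda$ to $e^{-\lambda}$ for $\lambda\in\mathring P$. Let $\operatorname{ct}$ extract the part of finite weight $0$. Define
$$\langle F,G\rangle=\operatorname{ct}(DF\overline G),$$
and write $\langle M,N\rangle$ for $\langle\operatorname{ch}M,\operatorname{ch}N\rangle$.

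Factor $D=\mathring D\,D_{>0}$, where $\mathring D$ is the product over the positive roots of $\mathring{\mathfrak g}$. The series $D_{>0}=1/\operatorname{ch}U(\mathfrak k_{>0})$ is $\mathring W$-invariant, and it is bar-invariant because of $\omega$. Hence $\overline D=w_0D$, and the pairing is symmetric on $\mathring W$-invariant series.

Put $\chi_\lambda=\operatorname{ch}V(\lambda)$. Weyl's formula gives $\operatorname{ct}(\mathring D\chi_\lambda\overline{\chi_\mu})=\delta_{\lambda\mu}$. By PBW, $\operatorname{ch}P(\lambda)=\chi_\lambda/D_{>0}$. Therefore
$$\langle P(\lambda),W_{\rm loc}(\mu)\rangle=\sum_s\,[W_{\rm loc}(\mu):V(\lambda+s\delta)]\,q^s.\tag{5.1}$$

Proposition 5 implies
$$\langle W(\lambda),W_{\rm loc}(\mu)\rangle=\delta_{\lambda\mu}.\tag{5.2}$$
Indeed, if $|\mu|\le|\lambda|$, its first formula shows that the pairing is the graded dimension of the part of $W_{\rm loc}(\mu)$ of finite weight $w_0\lambda$. This is $\delta_{\lambda\mu}$. If $|\mu|>|\lambda|$, use symmetry and the second formula, applied to $\mu$.

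### 5.3. The filtration

Let $P=P(\lambda)$. List $\mathring P^+$ as $\mu_0,\mu_1,\dots$ in order of nondecreasing length. Let $F_j\subset P$ be the submodule generated by all vectors of finite weight $\mu_j,\mu_{j+1},\dots$.

Then $F_0=P$. The part of $P$ below any given degree is finite-dimensional, so for large $j$ it contains no nonzero generator of $F_j$. Since $\mathfrak k$ does not lower degrees, $\bigcap F_j=0$.

Fix $j$ and put $\mu=\mu_j$ and $N=P/F_{j+1}$. All weights of $N$ have length at most $|\mu|$. Let $Y\subset N$ be the part of finite weight $\mu$. It generates $F_j/F_{j+1}$, and $\mathfrak k^+Y=0$ by $(*)$.

Let $b(\mu,s)$ be the dimension of the degree $s$ part of $Y/\mathfrak aY$. Homogeneous lifts of a homogeneous basis of $Y/\mathfrak aY$ generate $Y$ over $U(\mathfrak a)$, by induction on degree. They define a surjection
$$\bigoplus_sW(\mu+s\delta)^{\oplus b(\mu,s)}\longrightarrow F_j/F_{j+1}.\tag{5.3}$$

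We claim that
$$b(\mu,s)\le[W_{\rm loc}(\mu):V(\lambda+s\delta)].\tag{5.4}$$
For a module $M$, let $M^\vee$ be its graded dual, with action $(\xi\phi)(m)=-\phi(\omega(\xi)m)$. This operation preserves finite weights and negates degrees.

A functional on the degree $s$ part of $Y/\mathfrak aY$ is a vector of weight $\mu-s\delta$ in $N^\vee\subset P^\vee$. It is killed by $\mathfrak a$ by construction, and by $\mathfrak k^+$ by $(*)$. Hence
$$b(\mu,s)\le\dim\operatorname{Hom}_{\mathfrak k}\bigl(W_{\rm loc}(\mu-s\delta),P^\vee\bigr).$$
A submodule of $P^\vee$ that vanishes on the generating subspace $V(\lambda)\subset P$ is zero. So composition with the restriction map $P^\vee\to V(\lambda)^\vee\cong V(\lambda)$ embeds this Hom space in
$$\operatorname{Hom}_{\mathring{\mathfrak g}\oplus\mathbb Cd}\bigl(W_{\rm loc}(\mu-s\delta),V(\lambda)\bigr).$$
This proves (5.4).

Let $K$ be the direct sum, over all $j$, of the kernels of the maps (5.3). Then
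$$\operatorname{ch}K=\sum_{\mu,s}b(\mu,s)\,q^s\operatorname{ch}W(\mu)-\operatorname{ch}P.$$
The sum is finite in each degree, because $b(\mu,s)\le\dim P_{\mu+s\delta}$. By (5.1) and (5.2), for every $\mu$,
$$\langle K,W_{\rm loc}(\mu)\rangle=\sum_s\Bigl(b(\mu,s)-[W_{\rm loc}(\mu):V(\lambda+s\delta)]\Bigr)q^s.$$
By (5.4), this series has no positive coefficient.

Suppose $K\ne0$. Let $s$ be its lowest degree, and choose $\mu$ with $[K:V(\mu+s\delta)]>0$. The degree zero parts of $D$ and $\operatorname{ch}W_{\rm loc}(\mu)$ are $\mathring D$ and $\chi_\mu$. So the coefficient of $q^s$ in $\langle K,W_{\rm loc}(\mu)\rangle$ is $[K:V(\mu+s\delta)]>0$, a contradiction.

Thus $K=0$, every map (5.3) is an isomorphism, and $P$ has the required filtration. For any filtration of $P$ by global Weyl modules, (5.2) gives
$$\sum_s[P:W(\mu+s\delta)]\,q^s=\langle P,W_{\rm loc}(\mu)\rangle.$$
Comparing with (5.1) proves Theorem A. ∎

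## 6. Freeness as a corollary

**Corollary 6.** *The module $W(\lambda)$ is free over $A_\lambda$. If $H_\lambda(q)$ is the Hilbert series of $A_\lambda$, then*
$$\langle W_{\rm loc}(\lambda),W_{\rm loc}(\mu)\rangle=\delta_{\lambda\mu}/H_\lambda(q).$$

*Proof.* By §5.1, the series $Z=\operatorname{ch}W(\lambda)-H_\lambda\operatorname{ch}W_{\rm loc}(\lambda)$ is supported in $\{|x|<|\lambda|\}$. By Proposition 5, $DZ=0$ on this set. So $Z=0$ by (2.2).

Homogeneous lifts of a homogeneous basis of $W_{\rm loc}(\lambda)$ generate $W(\lambda)$ over $A_\lambda$. The equality $Z=0$ says that they form a basis. The last formula now follows from (5.2). ∎

On invariant series, our pairing is the scalar product of [CI] with $q$ replaced by $q^{-1}$. The characters of the local Weyl modules are unitriangular with respect to orbit sums, and by Corollary 6 they are orthogonal. These two properties characterize the specialized Macdonald polynomials, so input (2) of §1.2 also follows.

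## References

[BBCKL] M. Bennett, A. Berenstein, V. Chari, A. Khoroshkin, S. Loktev, *Macdonald polynomials and BGG reciprocity for current algebras*, Selecta Math. 20 (2014), 585–607.

[BCM] M. Bennett, V. Chari, N. Manning, *BGG reciprocity for current algebras*, arXiv:1106.0347.

[Ch] I. Cherednik, *Double affine Hecke algebras and Macdonald's conjectures*, Ann. of Math. 141 (1995).

[CI] V. Chari, B. Ion, *BGG reciprocity for current algebras*, arXiv:1307.1440.

[CIK] V. Chari, B. Ion, D. Kus, *Weyl modules for the hyperspecial current algebra*, arXiv:1403.5285.

[CK] I. Cherednik, S. Kato, *Nonsymmetric Rogers–Ramanujan sums and thick Demazure modules*, Adv. Math. 374 (2020).

[CL] V. Chari, S. Loktev, *Weyl, Demazure and fusion modules for the current algebra of $\mathfrak{sl}_{r+1}$*, arXiv:math/0502165.

[CP] V. Chari, A. Pressley, *Weyl modules for classical and quantum affine algebras*, arXiv:math/0004174.

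[CPS] E. Cline, B. Parshall, L. Scott, *Finite-dimensional algebras and highest weight categories*, J. reine angew. Math. 391 (1988).

[De] M. Demazure, *Une nouvelle formule des caractères*, Bull. Sci. Math. 98 (1974).

[FK] G. Fourier, D. Kus, *Demazure modules and Weyl modules: the twisted current case*, Trans. Amer. Math. Soc. 365 (2013).

[FKM] E. Feigin, S. Kato, I. Makedonskyi, *Representation theoretic realization of non-symmetric Macdonald polynomials at infinity*, arXiv:1703.04108.

[FKMO] E. Feigin, A. Khoroshkin, I. Makedonskyi, D. Orr, *Peter–Weyl theorem for Iwahori groups and highest weight categories*, arXiv:2307.02124.

[FL] G. Fourier, P. Littelmann, *Weyl modules, Demazure modules, KR-modules, crystals, fusion products and limit constructions*, Adv. Math. 211 (2007).

[FM] E. Feigin, I. Makedonskyi, *Generalized Weyl modules, alcove paths and Macdonald polynomials*, arXiv:1512.03254.

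[Hu] J. E. Humphreys, *Introduction to Lie Algebras and Representation Theory*, Springer, 1972.

[Ion] B. Ion, *Nonsymmetric Macdonald polynomials and Demazure characters*, Duke Math. J. 116 (2003).

[Jo] A. Joseph, *On the Demazure character formula*, Ann. Sci. École Norm. Sup. 18 (1985), 389–419.

[Kac] V. G. Kac, *Infinite Dimensional Lie Algebras*, 3rd ed., Cambridge University Press, 1990.

[Kh] A. Khoroshkin, *Highest weight categories and Macdonald polynomials*, arXiv:1312.7053.

[LNSSS] C. Lenart, S. Naito, D. Sagaki, A. Schilling, M. Shimozono, *A uniform model for Kirillov–Reshetikhin crystals II*, Int. Math. Res. Not. (2017).

[Na] K. Naoi, *Weyl modules, Demazure modules and finite crystals for non-simply laced type*, arXiv:1012.5480.

[Po] P. Polo, *Variétés de Schubert et excellentes filtrations*, Astérisque 173–174 (1989).

[Sa] Y. Sanderson, *On the connection between Macdonald polynomials and Demazure characters*, J. Algebraic Combin. 11 (2000).

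[vdK] W. van der Kallen, *Longest weight vectors and excellent filtrations*, Math. Z. 201 (1989).
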